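# Varentropy decreases under every binary linear transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arıkan proved that the 2×2 polar transform and its Kronecker powers do not increase the total varentropy of independent bits with side information. We prove this for every invertible binary matrix, in a sharp quantitative form: the loss of varentropy is at least the gain in the sum of the squared entropies. We determine all cases in which no varentropy is lost. For Arıkan's own transforms we find the exact minimum loss for prescribed input entropies. Finally, we show that, up to relabeling, no other bijection has the varentropy property, apart from coordinate permutations over larger alphabets.

## 1. Introduction

### Setting

Entropies are in bits, $\log=\log_2$, and $\mathcal H$ is the binary entropy function. A *binary data element* (BDE) is a pair $(X,Y)$ with $X\in\mathbb F_2$ and $Y$ arbitrary. Put $h(X|Y)=-\log p_{X|Y}(X|Y)$. Its mean is $H(X|Y)$, and its variance $V(X|Y)$ is the *varentropy*.

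A BDE is *extreme* if $H(X|Y)\in\{0,1\}$. It is *erasing* if $p_{X|Y}(0|Y)\in\{0,\frac12,1\}$ almost surely.

Let $(X_i,Y_i)$, $i\in[N]$, be independent BDEs, not necessarily identically distributed, with entropies $\varepsilon_i=H(X_i|Y_i)$. From now on $X=(X_1,\dots,X_N)$ and $Y=(Y_1,\dots,Y_N)$. For $G\in GL_N(\mathbb F_2)$, let $U=XG$ and $U^k=(U_1,\dots,U_k)$, and put
$$h_k=h(U_k|U^{k-1},Y),\qquad H_k=\mathbb E h_k,\qquad V_k=\operatorname{Var}h_k .$$
The *varentropy loss* is
$$D=\sum_{i=1}^N V(X_i|Y_i)-\sum_{k=1}^N V_k .$$
The chain rule gives $\sum_k h_k=\sum_i h(X_i|Y_i)$, and hence $\sum_kH_k=\sum_i\varepsilon_i$.

### Previous results

Let $F=\begin{pmatrix}1&0\\1&1\end{pmatrix}$. The main theorem of Arıkan [1] states that for $G=F$,
$$D=2\operatorname{Cov}(h_1,h_2)\ge0,$$
with equality if and only if one input is extreme. He deduced $D\ge0$ for $G=F^{\otimes n}$ by induction. The induction needs every 2×2 step to act on independent BDEs, so it does not cover the general kernels of Korada, Şaşoğlu and Urbanke [3]. The uniform positive lower bound on the loss in [1] comes from compactness and is not explicit.

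Goela and Raginsky [2] revisited the case $G=F$ with uniform inputs and treated first and second moments separately. They showed that the sum of the squared mutual informations increases (their Lemma 9). They checked *numerically*, over pairs of binary symmetric channels, that the sum of the second moments of the information density decreases (their Example 12). We use the same separation.

To my knowledge these are the strongest previous results on the question.

### New results

Define the complete flag $\mathbb F_2^N=C_0\supset C_1\supset\dots\supset C_N=\{0\}$ by
$$C_k=\{x:(xG)_1=\dots=(xG)_k=0\}.$$
Let $Z=\{i:\varepsilon_i=0\}$ and $J=\{i:0<\varepsilon_i<1\}$, and put
$$C_k^J=\{c_J: c\in C_k,\ c_Z=0\}\subseteq \mathbb F_2^J .$$

**Theorem 1 (all binary kernels).** The following hold for every $G\in GL_N(\mathbb F_2)$ and all independent BDEs.

**(i)** We have $\sum_k\mathbb E h_k^2\le\sum_i\mathbb E\,h(X_i|Y_i)^2$, and
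$$D\ \ge\ \sum_{k}H_k^2-\sum_i\varepsilon_i^2\ \ge\ 0. \tag{1}$$
For every $G$, the first inequality in (1) is an equality when all inputs are erasing.

**(ii)** These statements are equivalent:

- (a) $D=0$;
- (b) $(H_k)$ is a permutation of $(\varepsilon_i)$;
- (c) every $C_k^J$ is spanned by unit vectors.

**(iii)** For every interval $I\subseteq[N]$,
$$\operatorname{Cov}\Big(\sum_{k\in I}h_k,\ \sum_{k\notin I}h_k\Big)\ge0 .$$

The case $G=F$ contains Arıkan's theorem and proves the numerical observation of [2]. For Arıkan's kernels more is true.

**Theorem 2 (exact minimum loss).**

**(i)** For $G=F$,
$$\operatorname{Cov}(h_1,h_2)\ \ge\ H_2(1-H_1)\ \ge\ \varepsilon_1(1-\varepsilon_1)\,\varepsilon_2(1-\varepsilon_2).$$
The two outer expressions are equal if and only if at least one input is erasing.

**(ii)** For $G=F^{\otimes n}$, among all independent inputs with prescribed entropies $\varepsilon_1,\dots,\varepsilon_N$, erasing inputs minimize $D$.

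The definition of $D$ makes sense for any finite alphabet $\mathcal X$ and any bijection $g:\mathcal X^N\to\mathcal X^N$, with $U=g(X)$. Call two bijections *equivalent* if, for every $k$, their first $k$ outputs induce the same partition of $\mathcal X^N$. Equivalent bijections give the same random variables $h_k$.

**Theorem 3 (converse).** A bijection $g$ satisfies $D\ge0$ for all independent pairs $(X_i,Y_i)$ if and only if it is equivalent to

- an $\mathbb F_2$-linear map, when $|\mathcal X|=2$;
- a permutation of the coordinates, when $|\mathcal X|\ge3$.

### Two consequences

*Polarization with arbitrary kernels.* In the polarization process, a BDE is repeatedly replaced by a uniformly chosen output of a kernel applied to i.i.d. copies of it. By (1), for any binary linear kernels, the entropy $H^{(n)}$ and varentropy $V^{(n)}$ after $n$ steps satisfy
$$\mathbb E\big[V^{(n+1)}\mid\text{past}\big]\le V^{(n)}-\operatorname{Var}\big(H^{(n+1)}\mid\text{past}\big).$$

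*Linear codes.* Send a uniform codeword of any binary linear code of length $N$ over a memoryless binary-input symmetric channel of dispersion $V$. Then the information density between codeword and output has variance at most $NV$.

To see this, take $X$ uniform, let $U^m$ be its syndrome, and let $I=\{m+1,\dots,N\}$. Theorem 1(iii) gives $\operatorname{Var}h(X|U^m,Y)\le NV$. By channel symmetry, the law of $h(X|U^m,Y)$ given $U^m=s$ does not depend on $s$. For $s=0$ this variable is $N-m$ minus the information density of the code.

### Outline

We first condition on $Y$. To each input $i$ we attach a martingale, which defines weights $w_{ik}\ge0$ with $\sum_kw_{ik}=1$. We show that $\mathbb E[h_k^2-h_k]$ is at most the $w_{ik}$-weighted sum of the same quantity over the inputs. Summing over $k$ gives the second-moment inequality. Sections 2–4 carry this out, and Sections 5 and 6 prove Theorems 2 and 3.

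## 2. Scalar lemmas

Let $\sigma(z)=\sinh z/z$, with $\sigma(0)=1$. Let $\psi(u)=u\operatorname{artanh}u$ on $(-1,1)$. This function is even and convex, since $\psi''(u)=2/(1-u^2)^2$.

**Lemma 4.** Let $0<\theta<1$ and $u,u'\in[-\theta,\theta]$. Then
$$(\operatorname{artanh}u'-\operatorname{artanh}u)^2\le\frac{\operatorname{artanh}\theta}{\theta}\,\big[\psi(u')-\psi(u)-\psi'(u)(u'-u)\big].$$

*Proof.* Write $u=\tanh a$, $u'=\tanh b$ and $d=b-a$, and let $B$ denote the bracket. We have $\psi'(u)=a+\sinh a\cosh a$ and $u'-u=\sinh d/(\cosh a\cosh b)$. Therefore
$$B\cosh b=d\sinh b-\sinh a\sinh d=d^2\sigma(b)+ad\,[\sigma(a+d)-\sigma(a)\sigma(d)].$$
If $\xi$ is uniform on $[-1,1]$, then $\sigma(z)=\mathbb Ee^{z\xi}$. So the last term equals $ad\operatorname{Cov}(e^{a\xi},e^{d\xi})$, which is nonnegative by Chebyshev's covariance inequality.

Thus $B\ge d^2\tanh(b)/b$, with the ratio read as 1 at $b=0$. The ratio decreases in $|b|$, and $|b|\le\operatorname{artanh}\theta$. ∎

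For $\eta\in[0,1]$, let $p=p(\eta)\in[0,\frac12]$ solve $\mathcal H(p)=\eta$. Let $h$ be minus the log-probability of the outcome of a Bernoulli($p$) bit. Define
$$v(\eta)=\operatorname{Var}h=p(1-p)\log^2\frac{1-p}{p},\qquad r(\eta)=\mathbb E[h^2-h]=v(\eta)-\eta(1-\eta).$$
Both functions are continuous on $[0,1]$ and vanish at the endpoints. For $0<\eta<1$ put
$$\rho(\eta)=\frac{r(\eta)}{\eta(1-\eta)} .$$

**Lemma 5.** The function $r$ is concave. Moreover $\rho\ge1$, $\rho$ is nonincreasing, and $\eta\rho(\eta)$ is nondecreasing.

*Proof.* Let $\ell=\ln\frac{1-p}p$. From $d\eta/dp=\ell/\ln2$ we obtain $v'(\eta)=((1-2p)\ell-2)/\ln2$, and then
$$v''(\eta)=-2-\frac{1-2p}{p(1-p)\,\ell}=-2-2\sigma(\ell).$$
Hence $r''=-2\sigma(\ell)\le-2$. Also $r'''\ge0$, because $\ell>0$ decreases in $\eta$.

Since $r(0)=r(1)=0$, we can write $\rho$ as a divided difference: $\rho(\eta)=-r[0,\eta,1]$. The mean value theorem for divided differences gives points $\zeta,\zeta'\in(0,1)$ such that
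$$\rho(\eta)=-\tfrac12r''(\zeta)\ge1,\qquad \frac{\rho(\eta')-\rho(\eta)}{\eta'-\eta}=-r[0,\eta,\eta',1]=-\tfrac16r'''(\zeta')\le0 .$$
Finally, $\eta\rho(\eta)=r(\eta)/(1-\eta)$ is nondecreasing because $r$ is concave and $r(1)=0$. ∎

For $\alpha\in[0,1]$ define
$$\Gamma_\alpha(\eta)=\eta+\mathcal H(\alpha)-\mathcal H\big(\alpha(1-p)+(1-\alpha)p\big),\qquad p=p(\eta).$$
Mrs. Gerber's lemma (Wyner and Ziv [4]) states that $\mathcal H(\alpha(1-p)+(1-\alpha)p)$ is a convex function of $\eta$. So $\Gamma_\alpha$ is concave, with $\Gamma_\alpha(0)=0$ and $\Gamma_\alpha(1)=\mathcal H(\alpha)$. This gives the following.

**Lemma 6.** We have $\Gamma_\alpha(\eta)\ge\eta\,\mathcal H(\alpha)$ on $[0,1]$, and $\Gamma_\alpha(\eta)\ge\eta\,\Gamma_\alpha'(\eta)$ on $(0,1)$.

We also use the concave, degree-one homogeneous function
$$\Phi(a,b)=(a+b)\,\mathcal H\Big(\frac a{a+b}\Big),\qquad a,b\ge0,\quad \Phi(0,0)=0 .$$

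## 3. Independent bits without side information

In this section $Y$ is trivial and the $X_i$ are independent Bernoulli($p_i$) bits with $0<p_i<\frac12$. Put
$$\eta_i=\mathcal H(p_i),\qquad \lambda_i=\log\frac{1-p_i}{p_i},\qquad v_i=v(\eta_i)=p_i(1-p_i)\lambda_i^2 .$$
We regard $h_k$ as a function on $\mathbb F_2^N$. For such a function $f$, let $\partial_if(x)=f(x^{i\to1})-f(x^{i\to0})$, where $x^{i\to b}$ is $x$ with its $i$th coordinate set to $b$.

### 3.1 The weights

Fix $i$ and write $p=p_i$, $\bar p=1-p$ and $\theta=1-2p$. Let $A_k$ and $B_k$ be the laws of $U^k$ given $X_i=0$ and $X_i=1$, respectively.

Let $Q$ be the probability measure obtained by replacing $X_i$ with a fair bit. Under $Q$, the law of $U^k$ is $Q_k=(A_k+B_k)/2$, which has full support. Define
$$M_k=\frac{A_k-B_k}{A_k+B_k},\qquad T_k=\theta M_k .$$
Evaluated at $U^k$, the function $M_k$ equals $\mathbb E_Q[(-1)^{X_i}\mid U^k]$. It is therefore a $Q$-martingale with $M_0=0$ and $|M_N|=1$. If $P_k$ is the true law of $U^k$, then
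$$P_k=\bar pA_k+pB_k=Q_k(1+T_k),\qquad A_k=Q_k(1+M_k). \tag{2}$$

Linearity enters through the following symmetry.

> **(S)** Translating $U$ by the $i$th row of $G$ interchanges $A_k$ and $B_k$ for every $k$. So it preserves $Q$ and changes the sign of every $M_k$.

Define
$$w_{ik}=\frac{\mathbb E_Q[\psi(T_k)-\psi(T_{k-1})]}{\psi(\theta)} .$$
Convexity of $\psi$ gives $w_{ik}\ge0$, and telescoping gives $\sum_kw_{ik}=1$. For an interval $I$, write $h_I=\sum_{k\in I}h_k$ and $w_{iI}=\sum_{k\in I}w_{ik}$.

**Lemma 7.** For every interval $I$,
$$\mathbb E\,\partial_ih_I=\lambda_iw_{iI},\qquad \mathbb E(\partial_ih_I)^2\le\lambda_i^2w_{iI}.$$

*Proof.* Let $I=\{j+1,\dots,k\}$ and $c=2/\ln2$, so that $\lambda_i=c\operatorname{artanh}\theta$. By (2) and (S),
$$\partial_i(h_1+\dots+h_k)(x)=\log\frac{1+T_k}{1-T_k}=c\operatorname{artanh}T_k ,$$
where $T_k$ is evaluated at $U^k(x^{i\to0})$. When $x=X$, this argument has law $A_k=Q_k(1+M_k)$.

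Put $\Delta=\operatorname{artanh}T_k-\operatorname{artanh}T_j$. By (S), $\mathbb E_Q\Delta=0$ and $\mathbb E_Q[M_k\Delta^2]=0$. Using the martingale property,
$$\mathbb E\,\partial_ih_I=c\,\mathbb E_Q[M_k\Delta]=\frac c\theta\,\mathbb E_Q[\psi(T_k)-\psi(T_j)]=\lambda_iw_{iI}.$$
Now apply Lemma 4 with $u=T_j$ and $u'=T_k$. The term $\psi'(T_j)(T_k-T_j)$ has $Q$-mean zero, so
$$\mathbb E(\partial_ih_I)^2=c^2\,\mathbb E_Q\Delta^2\le c^2\,\frac{\operatorname{artanh}\theta}{\theta}\,\psi(\theta)\,w_{iI}=\lambda_i^2w_{iI}.\qquad∎$$

**Lemma 8.** For every interval $I$,
$$\operatorname{Var}h_I\le\sum_iv_i\,\frac{w_{iI}(1+w_{iI})}2,\qquad \operatorname{Cov}(h_I,h_{[N]})=\sum_iv_iw_{iI}.$$

*Proof.* We use a standard refinement of the Efron–Stein inequality [5]; see [6, §8.4] for the expansion involved. Expand $f=h_I$ in the orthonormal basis
$$\prod_{i\in S}\frac{X_i-p_i}{\sqrt{p_i(1-p_i)}},\qquad S\subseteq[N].$$
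By Lemma 7, the coefficients satisfy
$$\hat f(\{i\})=\sqrt{p_i(1-p_i)}\;\mathbb E\,\partial_if=\sqrt{v_i}\,w_{iI},$$
$$\sum_{S\ni i}\hat f(S)^2=p_i(1-p_i)\,\mathbb E(\partial_if)^2\le v_iw_{iI}.$$
The first claim follows from
$$2\operatorname{Var}f=2\sum_{S\neq\emptyset}\hat f(S)^2\le\sum_S|S|\,\hat f(S)^2+\sum_i\hat f(\{i\})^2.$$
The second follows from $h_{[N]}=\text{const}+\sum_i\lambda_iX_i$. ∎

### 3.2 A large weight forces a large entropy

**Lemma 9.** For all $i$ and $k$, $\;H_k\ge\eta_iw_{ik}$.

*Proof.* Write $\eta=\eta_i$. For $y,z\ge0$ let
$$\Psi(y,z)=\frac{y+z}{2\psi(\theta)}\;\psi\Big(\theta\,\frac{y-z}{y+z}\Big),\qquad\Psi(0,0)=0 .$$
As a perspective of a convex function, $\Psi$ is convex and homogeneous of degree one.

For a prefix $s\in\mathbb F_2^{k-1}$ put
$$\alpha=A_{k-1}(s),\quad \beta=B_{k-1}(s),\quad y=A_k(s,0),\quad z=B_k(s,0),$$
and let $y'=\alpha-y$ and $z'=\beta-z$. By definition,
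$$w_{ik}=\sum_s\big[\Psi(y,z)+\Psi(y',z')-\Psi(\alpha,\beta)\big].$$
By (S), the laws $\bar pA_k+pB_k$ and $pA_k+\bar pB_k$ are translates of each other. Under both, the last coordinate has conditional entropy $H_k$ given the prefix. Hence
$$H_k=\frac12\sum_s\big[\Phi(\bar py+pz,\ \bar py'+pz')+\Phi(py+\bar pz,\ py'+\bar pz')\big].$$

Let $K(y,z)$ be the contribution of $s$ to $\eta w_{ik}-H_k$ in these formulas. For fixed $\alpha,\beta$, it is a convex function on the rectangle $[0,\alpha]\times[0,\beta]$. It therefore suffices to show $K\le0$ at the four corners. By homogeneity we may assume $\alpha+\beta=1$.

At $(0,0)$ and $(\alpha,\beta)$ we have $K=0$. At $(\alpha,0)$ and $(0,\beta)$, with $m=\alpha-\beta$,
$$2K=\eta\Big(1-\frac{\psi(\theta m)}{\psi(\theta)}\Big)-\Phi(\bar p\alpha,p\beta)-\Phi(p\alpha,\bar p\beta).$$
The two $\Phi$ terms add up to $\eta+\mathcal H(\alpha)-\mathcal H\big(\frac{1+\theta m}2\big)=\Gamma_\alpha(\eta)$. Differentiating through the parameter $\theta$ gives
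$$\Gamma_\alpha'(\eta)=1-\frac{m\operatorname{artanh}(\theta m)}{\operatorname{artanh}\theta}=1-\frac{\psi(\theta m)}{\psi(\theta)} .$$
So $2K=\eta\Gamma'_\alpha(\eta)-\Gamma_\alpha(\eta)\le0$ by Lemma 6. ∎

### 3.3 The second-moment inequality

**Proposition 10.** For every $k$,
$$\mathbb E[h_k^2-h_k]\le\sum_iw_{ik}\,r(\eta_i).$$

*Proof.* Let $R=\mathbb E[h_k^2-h_k]$, so that $V_k=R+H_k(1-H_k)$. Let $\xi$ be the entropy of the conditional law of $U_k$ given the realized $U^{k-1}$. Then $\mathbb E\xi=H_k$, and concavity of $r$ gives
$$0\le R=\mathbb E\,r(\xi)\le r(H_k).$$
If $H_k\in\{0,1\}$, then $R=0$ and we are done. Otherwise $R\le\rho(H_k)H_k(1-H_k)$. Combining this with Lemma 8,
$$R\le\frac{\rho(H_k)}{1+\rho(H_k)}\,V_k\le\sum_iv_iw_{ik}\cdot\frac{1+w_{ik}}2\cdot\frac{\rho(H_k)}{1+\rho(H_k)} . \tag{3}$$

Fix $i$ with $w=w_{ik}>0$, and write $\rho_i=\rho(\eta_i)$. Lemma 9 and the two monotonicity statements of Lemma 5 give
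$$\rho(H_k)\le\rho(w\eta_i)\le\rho_i/w .$$
Consequently
$$\frac{1+w}2\cdot\frac{\rho(H_k)}{1+\rho(H_k)}\le\frac{1+w}2\cdot\frac{\rho_i}{w+\rho_i}\le\frac{\rho_i}{1+\rho_i}.$$
The last inequality is equivalent to $(1-w)(\rho_i-1)\ge0$, which holds by Lemma 5. Insert this bound in (3) and use $v_i\rho_i/(1+\rho_i)=r(\eta_i)$. ∎

Sum Proposition 10 over $k$, using $\sum_kw_{ik}=1$ and $\sum_kH_k=\sum_i\eta_i$. This gives
$$\sum_k\mathbb Eh_k^2\le\sum_i\mathbb E\,h(X_i)^2. \tag{4}$$
Lemma 8 also gives, for every interval $I$,
$$\operatorname{Cov}(h_I,\ h_{[N]}-h_I)\ge\tfrac12\sum_iv_iw_{iI}(1-w_{iI})\ge0. \tag{5}$$
Finally, the derivative in $p_i$ of $\log P_k(U^k)$ has mean zero. So Lemma 7 gives
$$\frac{\partial H_k}{\partial p_i}=\mathbb E\,\partial_ih_k=\lambda_iw_{ik}\ge0 . \tag{6}$$

**Boundary values.** We have $0\le h_k(x)\le-\log\Pr(X=x)$, and $t\log^2t\to0$ as $t\to0$. So all first and second moments of $(h_1,\dots,h_N)$ are continuous in $(p_i)\in[0,\frac12]^N$. Hence (4), the nonnegativity in (5), and the monotonicity given by (6) hold on the closed cube.

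## 4. Proof of Theorem 1

Given $Y$, the bits $X_i$ are independent. Put $p_i=\min_b\Pr(X_i=b\mid Y_i)$. These are independent random variables in $[0,\frac12]$. Adding a fixed vector to $X$ only translates $U$ and changes no $h_k$. So Section 3 applies conditionally on $Y$, with parameters $p_i$.

For $A\subseteq[N]$ we identify $\mathbb F_2^A$ with the vectors supported in $A$.

### Part (i)

Averaging (4) over $Y$ gives the second-moment inequality. This is equivalent to the first inequality in (1).

If all inputs are erasing, then $X$ is uniform on an affine subspace given $Y$. All $h_k$ and $h(X_i|Y_i)$ then take values in $\{0,1\}$. Both sums of second moments equal $\sum_i\varepsilon_i$, so equality holds.

For the second inequality in (1), let $A\subseteq[N]$ and put
$$K(A)=\{k:\ C_k\cap\mathbb F_2^A\ne C_{k-1}\cap\mathbb F_2^A\}.$$
The dimension drops by at most one at each step, so $|K(A)|=|A|$. For $k\notin K(A)$, the bit $U_k$ is a function of $(U^{k-1},X_{A^c})$. Therefore
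$$\sum_{k\in K(A)}H(U_k|U^{k-1},X_{A^c},Y)=H(X|X_{A^c},Y)=\sum_{i\in A}\varepsilon_i,$$
and so
$$\sum_{k\in K(A)}H_k-\sum_{i\in A}\varepsilon_i=\sum_{k\in K(A)}I(U_k;X_{A^c}\mid U^{k-1},Y)\ge0. \tag{7}$$
Since the totals agree, $(H_k)$ majorizes $(\varepsilon_i)$. Karamata's inequality for the strictly convex function $t^2$ gives $\sum_k H_k^2\ge\sum_i\varepsilon_i^2$, with equality only if one vector is a permutation of the other.

### Part (ii)

The implication (a)⇒(b) follows from (1) and the equality case just stated.

*Removing the extreme inputs.* For a subspace $C$, write $P(X+C\mid Y)=\sum_{c\in C}p_{X|Y}(X+c\mid Y)$. Then
$$h_1+\dots+h_k=-\log P(X+C_k\mid Y).$$
Thus the $h_k$ depend on $G$ only through its flag. Every complete flag arises from some $G$.

Let $O=\{i:\varepsilon_i=1\}$. Almost surely,
$$P(X+C_k\mid Y)=2^{-|O|}\;|C_k\cap\mathbb F_2^O|\;P(X_J+C_k^J\mid Y_J).$$
The sum
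$$\dim(C_k\cap\mathbb F_2^O)+\dim C_k^J=\dim(C_k\cap\mathbb F_2^{O\cup J})$$
drops by at most one at each step. It follows that the list $(h_k)$ consists of $|Z|$ constants 0, $|O|$ constants 1, and the $|J|$ outputs of the complete flag formed by the distinct spaces $C_k^J$.

*(c)⇒(a).* Under (c), those $|J|$ outputs are the variables $h(X_i|Y_i)$, $i\in J$, in some order. Extreme inputs have zero varentropy, so $D=0$.

*(b)⇒(c).* By the reduction we may assume $J=[N]$. We induct on $N$; the cases $N\le1$ are trivial.

Choose $i$ with $\varepsilon_i$ minimal. Let $A=[N]\setminus\{i\}$, and let $k_*$ be the one index outside $K(A)$. The left side of (7) equals $\varepsilon_i-H_{k_*}$, which is at most 0 by (b). So $I(U_k;X_i\mid U^{k-1},Y)=0$ for all $k\ne k_*$. By the chain rule,
$$I(X_i;U^{k_*-1}\mid Y)=0,\qquad H(X_i\mid U^{k_*},Y)=0. \tag{8}$$

No input is extreme, so the event $\{p_j>0\text{ for all }j\}$ has positive probability. On this event $X$ has full support given $Y$. The second identity in (8) therefore forces $C_{k_*}\subseteq\{x:x_i=0\}$.

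The event $\{p_i>0,\ p_j<\frac12\text{ for all }j\ne i\}$ also has positive probability. On this event, no parity involving $X_i$ is independent of $X_i$ given $Y$. By the first identity in (8), none of $U_1,\dots,U_{k_*-1}$ involves $X_i$. That is, the unit vector $e_i$ lies in $C_{k_*-1}$.

Put $C'_k=C_k\cap\{x_i=0\}$. We have shown that $C_k=C_k'\oplus\langle e_i\rangle$ for $k<k_*$ and $C_k=C_k'$ for $k\ge k_*$. Comparing dimensions gives $C'_{k_*-1}=C'_{k_*}$. Hence $h_{k_*}=h(X_i|Y_i)$, and the other $h_k$ are the outputs of the flag $(C'_k)$ on the other $N-1$ inputs.

That flag again satisfies (b). By induction its spaces are spanned by unit vectors, and so are the $C_k$.

### Part (iii)

As in [1], split the covariance by conditioning on $Y$. With $h_{I^c}=h_{[N]}-h_I$,
$$\operatorname{Cov}(h_I,h_{I^c})=\mathbb E\operatorname{Cov}(h_I,h_{I^c}\mid Y)+\operatorname{Cov}\big(\mathbb E[h_I|Y],\ \mathbb E[h_{I^c}|Y]\big).$$
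The first term is nonnegative by (5). By (6), both conditional means are bounded, coordinatewise nondecreasing functions of the independent variables $p_1,\dots,p_N$. Any two such functions have nonnegative covariance (Harris's inequality; see [7]). ∎

## 5. Proof of Theorem 2

### Part (i)

Here $U_1=X_1+X_2$ and $U_2=X_2$. We first prove
$$\mathbb E[h_1h_2]\ge H_2, \tag{9}$$
with equality if and only if at least one input is erasing.

Condition on $Y$ and translate $X$ as in Section 4. If some $p_i=0$, then $h_2=0$. If some $p_i=\frac12$, then $h_1=1$. In both cases $(h_1-1)h_2=0$.

Suppose now that $0<p_1,p_2<\frac12$. Put $\tau=(1-2p_1)(1-2p_2)$ and
$$W_0=\Phi(\bar p_1\bar p_2,\ p_1p_2),\qquad W_1=\Phi(\bar p_1p_2,\ p_1\bar p_2).$$
Since $\Pr(U_1=0\mid Y)=(1+\tau)/2$,
$$\mathbb E[(h_1-1)h_2\mid Y]=-W_0\log(1+\tau)-W_1\log(1-\tau). \tag{10}$$

We claim that $W_1\ge W_0$. For $a\ge b>0$ and $z=\sqrt{a/b}$,
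$$\Phi(a,b)=\frac{\sqrt{ab}}{\ln2}\,\kappa(z),\qquad \kappa(z)=z\ln(1+z^{-2})+z^{-1}\ln(1+z^2).$$
With $t=z^2$ we have $z^2\kappa'(z)=t\ln(1+1/t)-\ln(1+t)$. This expression vanishes at $t=1$. For $t\ge1$ its derivative in $t$ is
$$\ln\Big(1+\frac1t\Big)-\frac2{1+t}\le\frac1t-\frac2{1+t}\le0 .$$
So $\kappa$ is nonincreasing on $[1,\infty)$. The pairs defining $W_0$ and $W_1$ have the same product, and the first pair has the larger ratio of maximum to minimum. This proves the claim.

Hence (10) is at least $-W_0\log(1-\tau^2)>0$. The event $\{0<p_1,p_2<\frac12\}$ has positive probability exactly when neither input is erasing. This proves (9) and its equality case.

Subtracting $H_1H_2$ from (9) gives $\operatorname{Cov}(h_1,h_2)\ge H_2(1-H_1)$.

Lemma 6 and independence give the known information-combining bound [8, 9]
$$H_2=\mathbb E\,\Gamma_{p_2}(\mathcal H(p_1))\ge\varepsilon_1\varepsilon_2, \tag{11}$$
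with equality if an input is erasing. Consequently
$$1-H_1=1-\varepsilon_1-\varepsilon_2+H_2\ge(1-\varepsilon_1)(1-\varepsilon_2).$$
Multiplying these two bounds gives the second inequality of (i). If an input is erasing, every step is an equality. Otherwise (9) is strict.

### Part (ii)

For a BDE with entropy $H$ and varentropy $V$, define its *excess* as
$$R=\mathbb E[h^2-h]=V-H(1-H).$$
Erasing BDEs have excess zero. The 2×2 transform maps erasing inputs to erasing outputs, and acts on their entropies by
$$\mathcal B(a,b)=(a+b-ab,\ ab).$$
On $[0,1]^2$, both components of $\mathcal B$ are nondecreasing in each argument, and their sum is $a+b$. So $\mathcal B$ does not increase $\ell^1$ distances.

Consider one 2×2 step with arbitrary inputs. Square the identity $h_1+h_2=h(X_1|Y_1)+h(X_2|Y_2)$ and take expectations. By (9) and (11), the total excess drops by
$$2\,\mathbb E[h_1h_2]-2\varepsilon_1\varepsilon_2\ \ge\ 2(H_2-\varepsilon_1\varepsilon_2)=\big\|(H_1,H_2)-\mathcal B(\varepsilon_1,\varepsilon_2)\big\|_1. \tag{12}$$

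We now use the standard recursion [1, §V], which comes from
$$(X',X'')F^{\otimes n}=\big((X'+X'')F^{\otimes(n-1)},\ X''F^{\otimes(n-1)}\big).$$
It produces the laws of the $N$ output BDEs in $n$ rounds. Each round groups the current $N$ BDEs into fixed pairs and applies the 2×2 transform to independent copies of the two members of each pair.

After $j$ rounds, let $a^{(j)}$ be the vector of entropies and $R^{(j)}$ the total excess. Let $b^{(j)}$ be the vector of entropies obtained from erasing inputs with $b^{(0)}=a^{(0)}=(\varepsilon_i)$. By (12), the triangle inequality and the nonexpansiveness of $\mathcal B$,
$$\|a^{(j+1)}-b^{(j+1)}\|_1\le R^{(j)}-R^{(j+1)}+\|a^{(j)}-b^{(j)}\|_1 .$$
Telescoping gives $R^{(n)}+\|a^{(n)}-b^{(n)}\|_1\le R^{(0)}$. The function $t(1-t)$ is 1-Lipschitz on $[0,1]$, so
$$\sum_kV_k=R^{(n)}+\sum_ka^{(n)}_k\big(1-a^{(n)}_k\big)\le R^{(0)}+\sum_kb_k^{(n)}\big(1-b_k^{(n)}\big).$$
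The total input varentropy is $R^{(0)}+\sum_i\varepsilon_i(1-\varepsilon_i)$. Therefore
$$D\ge\sum_i\varepsilon_i(1-\varepsilon_i)-\sum_kb_k^{(n)}\big(1-b_k^{(n)}\big).$$
The right side is exactly the loss for erasing inputs. ∎

## 6. Proof of Theorem 3

Sufficiency follows from Theorem 1 in the binary case, and is immediate for coordinate permutations.

For necessity, suppose that $D\ge0$ for all independent inputs. Fix $k$, and write $x\sim x'$ if $g(x)$ and $g(x')$ agree in their first $k$ coordinates.

For $E\subseteq[N]$ consider the following inputs. Let $X$ be uniform on $\mathcal X^N$. For $i\notin E$ let $Y_i=\{X_i\}$. For $i\in E$ let $Y_i$ be the unordered pair consisting of $X_i$ and a uniformly chosen different symbol, independently over $i$.

Given $Y$, the vector $X$ is uniform on the box $\prod_iY_i$. All input varentropies vanish. So $D\ge0$ forces every $h_j$, and hence $h_1+\dots+h_k$, to be almost surely constant.

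This means that there is a number $n(E)$ with the following property. Take any box whose sides have size 2 on $E$ and size 1 off $E$, and any point $x$ in it. Then exactly $n(E)$ points $x'$ of the box satisfy $x'\sim x$.

Now let $x$ and $x'$ differ exactly on a set $S$. Apply inclusion–exclusion to the sub-boxes through $x$ of the box spanned by $x$ and $x'$. This gives
$$\mathbf 1[x\sim x']=\sum_{E\subseteq S}(-1)^{|S\setminus E|}\,n(E).$$
So whether $x\sim x'$ depends only on $S$. Let $\mathcal S_k$ be the family of sets $S$ for which it holds.

**Case $|\mathcal X|=2$.** By transitivity, $\mathcal S_k$ is closed under symmetric difference. Its indicator vectors form a subspace $C_k$, and the classes of $\sim$ are the cosets of $C_k$. These subspaces are nested, and $|C_k|=2^{N-k}$ because $g$ is a bijection. So $g$ is equivalent to a linear map with flag $(C_k)$.

**Case $|\mathcal X|\ge3$.** Let $S,S'\in\mathcal S_k$. Change a point first on $S$ and then on $S'$. At each coordinate of $S\cap S'$, the second change can either restore the original symbol or move to a third one. By transitivity, $\mathcal S_k$ contains every set between $S\triangle S'$ and $S\cup S'$.

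So $\mathcal S_k$ is closed under unions and, taking $S=S'$, under subsets. It is therefore the power set of some $S_k\subseteq[N]$. The sets $S_k$ are nested, and $|S_k|=N-k$ because $g$ is a bijection. Thus $g$ is equivalent to a coordinate permutation. ∎

In particular, the varentropy inequality fails for $(x_1,x_2)\mapsto(x_1+x_2,x_2)$ over every finite group of order at least 3.

## 7. Remaining questions

Two possible strengthenings are not proved here. The first is Theorem 2(ii) for arbitrary $G$: inequality (1) is tight for erasing inputs, but its right side involves the actual output entropies. The second is the pairwise inequality $\operatorname{Cov}(h_j,h_k)\ge0$ for all $j,k$, which would refine Theorem 1(iii).
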